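\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Om}{\Omega}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\hf}{\tfrac12}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}
\numberwithin{equation}{section}

\title[A Drinfeld-Kohno theorem for $\su(1,1)$]{Askey-Wilson polynomials and a
Drinfeld-Kohno theorem for unitary representations of $\su(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

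\begin{document}

\begin{abstract}
The Knizhnik-Zamolodchikov equation at imaginary level $i/h$ is studied on the
tensor product of two positive discrete series representations of $\su(1,1)$ with
a negative discrete, principal or complementary series representation. The
Drinfeld associator is shown to exist as a scattering operator for every $h>0$.
It is an isometry, but it is not unitary. Its range is obtained by cutting off the
principal series at $\rho=1/2h$, which is where the principal series of
$U_q(\su(1,1))$, $q=e^{-\pi h}$, ends. Up to phase factors, the associator turns
the Wilson polynomials, which are the Racah coefficients of $\su(1,1)$, into
Askey-Wilson polynomials. This extends the Drinfeld-Kohno theorem on the
associator to a non-compact real form with continuous spectrum.
\end{abstract}

\maketitle

\section{Introduction}
Groenevelt and Koelink \cite{GK} decomposed the tensor product of a positive and a
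negative discrete series representation of $\su(1,1)$ by diagonalizing the Casimir
operator. The same problem for $U_q(\su(1,1))$, $0<q<1$, was solved by Kalnins and
Miller \cite{KM} and by Groenevelt \cite{G1}. The two decompositions have the same
discrete terms, but different continuous parts. For the Lie algebra the label
$\rho$ of the principal series runs over $[0,\infty)$, and for the quantum algebra
it runs over $[0,-\pi/2\ln q]$. In threefold tensor products one meets Wilson
polynomials in the first case and Askey-Wilson polynomials in the second
\cite{G2}. In these papers the two theories are worked out separately.

For compact groups the quantum theory can be constructed from the classical one.
By the theorem of Drinfeld and Kohno \cite{Dr}, \cite{Ko}, the connection matrix of
the Knizhnik-Zamolodchikov (KZ) equation, called the associator, turns classical
Racah coefficients into quantum Racah coefficients. See Neshveyev and Tuset
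\cite{NT} for the unitary version. For $\su(1,1)$ there are two obstacles. The
associator is a formal series in unbounded operators, and the two continuous
spectra do not match.

In this paper we show that the theorem survives, and that the KZ equation itself
produces the bounded principal series. Put $q=e^{-\pi h}$, $h>0$. On
$\pi^+_{k_1}\otimes\pi^+_{k_2}\otimes\sigma$ the KZ equation is the Schr\"odinger
equation
\[
i\frac{d\psi}{dx}=h\Big(\frac{A}{x}+\frac{P}{1-x}\Big)\psi,\qquad 0<x<1,
\]
where $\frac14-A$ and $\frac14+P$ are the Casimir operators of the first two and
of the last two factors. We prove that every solution behaves like
$x^{-ihA}\psi_0$ at $0$ and like $(1-x)^{ihP}\psi_1$ at $1$. The map
$\psi_0\mapsto\psi_1$ is an isometry onto the spectral subspace $P\le 1/4h^2$,
that is, $\rho\le-\pi/2\ln q$. Up to phases, its kernel consists of Askey-Wilson
polynomials. This is theorem \ref{main}. No smallness of $h$ is required.

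That the KZ equation for $\mathfrak{sl}(2,\R)$ at imaginary level poses a
scattering problem was suggested by Teschner \cite[\S4.1.6]{Te}, for principal
series representations. Askey-Wilson polynomials also occur in the braiding and
fusion kernels of the Virasoro algebra, see Gervais and Schnittger \cite{GS} and
Lenells and Roussillon \cite{LR}. We know of no earlier construction of the
associator for $\su(1,1)$ in the presence of continuous spectrum, and of no earlier
observation of the cut-off. One of our tools, the loop operator, is an analytic
version of the Verlinde loop of conformal field theory \cite{Ve}, \cite{AGGTV},
\cite{DGOT}.

In section 2 we reduce the KZ equation to multiplicity spaces, on which $P$ is the
Jacobi operator for the Wilson polynomials.

In section 3 we compute the formal associator from the finite dimensional
Drinfeld-Kohno theorem. We also show that the solutions normalized at $x=0$ are
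determined by their Taylor series in the deformation parameter.

In section 4 we construct the wave operator at $x=1$ on the subspace
$P\le1/4h^2$. Then we move a two-dimensional representation around the last two
factors. This gives an operator that is formally conserved by the KZ equation, and
that approaches the quantum Casimir operator as $x\to1$.

In section 5 we combine these results to prove that the wave operator is onto, and
to identify its kernel.

Inner products are linear in the first argument. The letter $M$ denotes constants
that may change from line to line.

\section{The KZ equation in a threefold tensor product}
In this section we fix notation, describe the multiplicity spaces, and construct
the propagator of the KZ equation.

\subsection{The Lie algebra $\su(1,1)$}
We use the conventions of \cite{GK}. So $[H,B]=2B$, $[H,C]=-2C$, $[B,C]=H$,
$H^*=H$, $B^*=-C$ and $\Om=-\frac14(H^2+2H+4CB)$. In $\pi_k^+$, $k>0$, we have
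$\Om=k(1-k)$ and
\[
He_n=2(k+n)e_n,\qquad Be_n=\sqrt{(n+1)(2k+n)}\,e_{n+1},\qquad n\in\Z_{\ge0}.
\]
Throughout, $h>0$ is fixed and $\hbar$ is a variable. Let $\sigma$ be a negative
discrete, principal or complementary series representation, and write
$\sigma(\Om)=\nu^2+\frac14$, where $\nu\geq0$ or $\nu\in i\R$. We assume that
\begin{equation}\label{generic}
h\nu\ \text{is not a positive integer}.
\end{equation}
This holds in particular if $\nu^2\le1/4h^2$.

Subscripts indicate tensor factors. We put
\[
t_{ij}=\hf H_iH_j+B_iC_j+C_iB_j=\Om_i+\Om_j-\Om_{ij},
\]
and on $\pi^+_{k_1}\otimes\pi^+_{k_2}\otimes\sigma$ we define
\[
A=\tfrac14-\Om_{12},\qquad P=\Om_{23}-\tfrac14,\qquad Z=\Om_{123}-\tfrac14 .
\]
Fix a weight space $\cH$, on which $H_1+H_2+H_3=2m$. It has an orthonormal basis
of vectors $e_{n_1}\otimes e_{n_2}\otimes e'$, where the weight vector $e'$ of
$\sigma$ is determined by $n_1+n_2$. Let $\cD$ be the linear span of this basis,
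and let $N_j$ be multiplication by $n_j$.

On each eigenspace of $N_1$ the operator $P$ is the Jacobi operator for a family
of continuous dual Hahn polynomials, see \cite[\S2]{GK}, \cite[\S3]{G2}. It is
essentially self-adjoint, with absolutely continuous spectrum $[0,\infty)$ and
finitely many eigenvalues, all negative. For large $n_1$ the parameters are
$k_2\pm i\nu$ and $\hf-m+k_1+n_1$, so the eigenvalues are bounded uniformly in
$n_1$. Hence $P\ge-M_0$ on $\cH$ for some $M_0\geq0$. Also $A\ge0$. We denote by
$\cH^h$ the spectral subspace $P\le1/4h^2$ of $\cH$.

\subsection{Wilson and Askey-Wilson polynomials}
Put $[z]=\sinh(\pi\hbar z)/\pi\hbar$ and
\[
f_\hbar(\rho^2)=\frac{\sin^2(\pi\hbar\rho)}{\pi^2\hbar^2}
=\frac{1-\cos(2\pi\hbar\rho)}{2\pi^2\hbar^2}.
\]
Up to normalization, $f_h(\rho^2)$ is the eigenvalue of the Casimir element of
$U_q(\su(1,1))$. The function $f_h$ is increasing on $(-\infty,1/4h^2]$. For
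parameters $a,b,c,d$ let $s=a+b+c+d-1$ and
\begin{gather*}
\xi_n=\frac{[n+s][n+a+b][n+a+c][n+a+d]}{[2n+s][2n+s+1]},\\
\eta_n=\frac{[n][n+b+c-1][n+b+d-1][n+c+d-1]}{[2n+s-1][2n+s]},\\
\beta_n(\hbar)=\xi_n+\eta_n-[a]^2,\qquad \gamma_n(\hbar)=\xi_n\eta_{n+1}.
\end{gather*}
Here $\eta_0=0$, and the factor $[s]$ in $\xi_0$ is cancelled. The coefficients
$\beta_n$ and $\gamma_n$ are symmetric in $a,b,c,d$. When the $\gamma_n$ are
positive, let $J(\hbar)$ be the Jacobi matrix of the recurrence
\[
y\,p_n=\sqrt{\gamma_n}\,p_{n+1}+\beta_np_n+\sqrt{\gamma_{n-1}}\,p_{n-1},
\qquad p_0=1,
\]
and let $\mu_\hbar$ be the measure for which the polynomials $p_n(y;\hbar)$ are
orthonormal. If some $\gamma_n$ vanishes, we stop the matrix there. For $\hbar=0$
these are the Wilson polynomials in $y=\rho^2$. For $\hbar=h$ and $y=f_h(\rho^2)$
they are, up to sign, the Askey-Wilson polynomials in $\cos(2\pi h\rho)$, with base
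$q^2$ and parameters $q^{2a},q^{2b},q^{2c},q^{2d}$. See
\cite[\S9.1, \S14.1]{KLS}.

Suppose that the matrices are infinite, and that the non-real parameters have
positive real part. Then $\mu_0$ has a positive density on $(0,\infty)$, and
$\mu_h$ has a positive density on $(0,(\pi h)^{-2})$. In both cases the remaining
part consists of masses at the points $-[e+j]^2$, where $e$ is a real parameter,
$j\in\Z_{\ge0}$ and $e+j<0$, see \cite{W1}, \cite{AW}. The mass points can also be
read off from the behaviour of $p_n(-[z]^2)$, $\re z>0$, for large $n$. The leading
coefficient is a non-zero multiple of $\prod_e\Gamma(e+z)^{-1}$, respectively
$\prod_e(q^{2e+2z};q^2)_\infty$, see \cite{W2}, \cite[\S7.5]{GR}. Consequently
\begin{equation}\label{equiv}
f_h\ \text{maps}\ \mu_0|_{(-\infty,1/4h^2]}\ \text{to a measure equivalent to}\
\mu_h.
\end{equation}

Now decompose $\cH=\int^\oplus\cH_\tau$ according to the value $\tau^2$ of $Z$.

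\begin{prop}\label{blocks}
For almost all $\tau$ the space $\cH_\tau$ is a finite orthogonal sum of blocks.
Each block has a finite or infinite orthonormal basis $e_0,e_1,\dots$, and
parameters $a,b,c,d$ with $s>-1$, such that
\[
Ae_n=\lambda_ne_n,\quad\lambda_n=(n+\hf s)^2,\qquad P=J(0).
\]
In the continuous spectrum of $Z$ there is one infinite block, with
\begin{equation}\label{param}
(a,b,c,d)=(k_2+i\nu,\ k_2-i\nu,\ k_1+i\tau,\ k_1-i\tau).
\end{equation}
On every block $\gamma_n(h)>0$ whenever $\gamma_n(0)>0$, and \eqref{equiv} holds
on the infinite blocks. Vectors of $\cD$ have finitely many non-zero coordinates
in $\cH_\tau$.
\end{prop}

\begin{proof}
Let $E_n$ be the projection onto the summand $\pi^+_{k_1+k_2+n}\otimes\sigma$. A
vector of $\cD$ meets finitely many summands. On $E_n\cH$ the operator $Z$ is again
a continuous dual Hahn operator, so its spectrum is simple. We have $E_jPE_n=0$ for
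$|j-n|>1$, and
\begin{gather*}
E_nPE_n=\beta_n(0)E_n,\\
E_nPE_{n+1}PE_n=\gamma_n(0)E_n,\qquad E_nPE_{n-1}PE_n=\gamma_{n-1}(0)E_n,
\end{gather*}
with parameters \eqref{param} and $\tau^2=Z$. These are the relations of the Racah
algebra \cite{GZ1}. They are known for three positive discrete series
representations \cite[\S2]{G2}, and after a rescaling of the weight vectors they
are rational in $k_1,k_2,\nu^2,m$. So they hold in general.

It follows that $\cH_\tau$ has a basis indexed by a subset of $\Z_{\ge0}$, which
splits into intervals at the zeros of $\gamma_n(0)$. If an interval starts at
$n_0>0$, then $\gamma_{n_0-1}(0)=0$, and by symmetry we may assume $a+d=1-n_0$.
Outside a null set of $\tau$ this forces all parameters to be real. The
substitution $(n,a,d)\mapsto(n-n_0,a+n_0,d+n_0)$ leaves $\lambda_n$, $\beta_n$ and
$\gamma_n$ unchanged, so we can let the block start at $0$.

A factor $[z]$ of $\gamma_n(h)$ with real $z$ has the sign of $z$. The other
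factors come in conjugate pairs, and they can vanish only if $h\im z\in\Z$. For
real $\tau$ this excludes a null set. For imaginary $\tau$ it is excluded by
\eqref{generic}.
\end{proof}

\subsection{The KZ equation}
The KZ system
\[
\frac{\partial\psi}{\partial z_i}=-i\hbar\sum_{j\ne i}\frac{t_{ij}}{z_i-z_j}\,\psi
\]
is flat for any number of tensor factors. For three factors placed at $0,x,1$ it
becomes, after removal of a scalar factor,
\begin{equation}\label{KZ}
i\frac{d\psi}{dx}=\hbar K(x)\psi,\qquad K(x)=\frac Ax+\frac P{1-x},\qquad 0<x<1.
\end{equation}
On an infinite block, $\beta_n(0)=\frac12n^2+O(n)$ and
$\sqrt{\gamma_n(0)}=\frac14n^2+O(n)$. So the off-diagonal part of $K(x)$ is bounded
relative to the diagonal part, with bound $x/(2-x)<1$. Hence $K(x)$ is self-adjoint
on the domain of $A$.

For $\im\hbar\le0$, Kato's theorem \cite[\S5.4]{Pa} now gives a propagator
$U_\hbar(x,y)$, $0<y\le x<1$, on each block. It preserves the domain of $A$, it is
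unitary for real $\hbar$, and
\[
\|U_\hbar(x,y)\|\le(1-x)^{-M_0|\im\hbar|}.
\]
It is strongly continuous in $\hbar$ by Duhamel's formula. It is holomorphic for
$\im\hbar<0$, being a bounded limit of products of exponentials. We write $U=U_h$,
also for the direct integral of these operators on $\cH$.

\section{Formal solutions and quasi-analyticity}
In this section we first treat $\hbar$ as a formal variable. Then we show that the
true solutions lie in a class of functions to which formal identities can be
transferred.

\subsection{The formal associator}
Equation \eqref{KZ} has solutions $\hat G_0(x)\sim x^{-i\hbar A}$, $x\to0$, and
$\hat G_1(x)\sim(1-x)^{i\hbar P}$, $x\to1$. These are power series in $\hbar$ whose
coefficients are polynomials in $A$ and $P$. They are formally unitary. Drinfeld's
associator is $\hat\Phi=\hat G_1^{-1}\hat G_0$. Put
\[
\hat T=\hat\Phi^{-1}f_\hbar(P)\hat\Phi .
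\]

\begin{prop}\label{formal}
On every block the matrix of $\hat T$ is tridiagonal, and as formal series
\[
\hat T_{n,n}=\beta_n(\hbar),\qquad\hat T_{n+1,n}\hat T_{n,n+1}=\gamma_n(\hbar).
\]
\end{prop}

\begin{proof}
The statement is invariant under diagonal conjugation, so we may replace $J(0)$ by
the matrix with diagonals $1,\beta_n(0),\gamma_n(0)$. A finite block is a diagonal
block of this matrix, which is then block triangular. Each Taylor coefficient of
each asserted identity is now a rational identity in $a,b,c,d$, regular for $s>-1$.
It suffices to prove it on a Zariski dense set.

Take finite dimensional representations of $\mathfrak{sl}_2$ with spins
$j_1,j_2,j_3$, and the multiplicity space of spin $j=j_1+j_2+j_3-l$, where
$l\le2\min_i j_i$. There $A$ and $P$ have the form of proposition \ref{blocks},
with $k_i=-j_i$, $i\nu=j_3+\hf$ and $i\tau=j+\hf$ in \eqref{param}. These
parameters are Zariski dense, also if $l$ is required to be large.

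Drinfeld's theorem \cite{Dr}, \cite[Ch.~XIX]{Ka} states that
$U(\mathfrak{sl}_2)[[\hbar]]$, with associator $\hat\Phi$, is twist equivalent to
the quantized enveloping algebra with parameter $e^{\pi\hbar}$. So on the
multiplicity space the pair $f_\hbar(-A)$, $\hat T$ is conjugate to the pair of
quantum Casimir operators of the factors $1,2$ and $2,3$. In an eigenbasis of the
first, the second acts by the recurrence for the $q$-Racah polynomials \cite{KR},
\cite{GZ2}. Its coefficients are $\beta_n(\hbar)$ and $\gamma_n(\hbar)$.
\end{proof}

\subsection{Solutions normalized at $x=0$}
Let $\cA$ be the algebra of germs along $(-2h,2h)$ of functions $f$ with the
following two properties.
\begin{itemize}
\item For some $\epsilon>0$, $f$ is bounded and continuous on the set
$|\re\hbar|<2h$, $-\epsilon<\im\hbar\le0$, and holomorphic in its interior.
\item There are a formal series $\hat f=\sum f_k\hbar^k$ and a constant $M$ with
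\begin{equation}\label{gevrey}
\Big|f(\hbar)-\sum_{k<l}f_k\hbar^k\Big|\le M^{l+1}\,l!\,\hbar^l,
\qquad l\ge0,\quad 0<\hbar<1/M.
\end{equation}
\end{itemize}
Functions holomorphic near $[-2h,2h]$ belong to $\cA$, and $\beta_n$, $\gamma_n$
are examples. The same definition applies to vector valued functions. The next
lemma is a variant of Watson's uniqueness theorem.

\begin{lem}\label{watson}
The homomorphism $\cA\to\C[[\hbar]]$, $f\mapsto\hat f$, is injective.
\end{lem}

\begin{proof}
Let $\hat f=0$. Choosing $l$ close to $1/M\hbar$ in \eqref{gevrey} gives
$f(\hbar)=O(e^{-1/2M\hbar})$ as $\hbar\downarrow0$. So $\log|f|$ is not integrable
on the real axis near $0$. This is impossible for the boundary values of a
non-zero bounded holomorphic function.
\end{proof}

\begin{prop}\label{zero}
On every block the limits
\[
\psi_n(x;\hbar)=\lim_{y\downarrow0}U_\hbar(x,y)\,y^{-i\hbar\lambda_n}e_n
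\]
exist for $\im\hbar\le0$ and $\lambda_n|\im\hbar|<1$. For fixed $x$ they are of
class $\cA$, with Taylor series $\hat G_0(x)e_n$. The operator
\[
G(x)=\slim_{y\downarrow0}U(x,y)\,y^{-ihA}
\]
is unitary on every block, and hence on $\cH$.
\end{prop}

\begin{proof}
Write $\hat G_0(x)e_n=x^{-i\hbar\lambda_n}\sum_k\hbar^k\varphi_k(x)$. Then
$\varphi_0=e_n$ and
\[
\varphi_{k+1}'=-i\Big(\frac{A-\lambda_n}x+\frac P{1-x}\Big)\varphi_k,
\qquad\varphi_{k+1}(0)=0.
\]
For the coefficients in $\varphi_k=\sum_jx^j\varphi_{k,j}$ this means
\[
ij\,\varphi_{k+1,j}=(A-\lambda_n)\varphi_{k,j}+\sum_{j'<j}P\varphi_{k,j'},
\qquad j\ge1.
\]
By induction $\varphi_{k,j}$ lies in the span of the $e_p$ with
$p\le n+\min(j,k)$. On this span $A-\lambda_n$ and $P$ have norm at most
$M(\min(j,k)+1)^2\le2Mj(k+1)$. Hence
$\|\varphi_{k+1,j}\|\le M(k+1)\sum_{j'\le j}\|\varphi_{k,j'}\|$, and
\begin{equation}\label{phik}
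\int_0^x\|\varphi_k'(y)\|\,dy\le\sum_jx^j\|\varphi_{k,j}\|
\le\Big(\frac M{1-x}\Big)^kk!.
\end{equation}
Differentiating $U_\hbar(x,y)y^{-i\hbar\lambda_n}\sum_{k<l}\hbar^k\varphi_k(y)$ with
respect to $y$ gives, for $l\ge1$,
\[
\psi_n(x;\hbar)=x^{-i\hbar\lambda_n}\sum_{k<l}\hbar^k\varphi_k(x)
+\hbar^l\int_0^xU_\hbar(x,y)\,y^{-i\hbar\lambda_n}\varphi_l'(y)\,dy .
\]
The case $l=1$ shows that the limit exists and has the first property in the
definition of $\cA$. The second follows from \eqref{phik} and unitarity for real
$\hbar$.

Clearly $G(x)$ is an isometry. Let $v$ be in the domain of $A$, and put
$v_y=U(x,y)^*v$. By \eqref{KZ},
\[
\frac d{dy}\Big\langle\Big(A+\frac y{1-y}(P+M_0)\Big)v_y,v_y\Big\rangle
=\frac{\inprod{(P+M_0)v_y}{v_y}}{(1-y)^2}\ge0.
\]
So $\inprod{Av_y}{v_y}$ is bounded as $y\downarrow0$, and $v_y$ stays in a compact
subset of the block. Since $|\inprod{v_y}{e_n}|\to|\inprod v{G(x)e_n}|$, we find
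$\sum_n|\inprod v{G(x)e_n}|^2=\|v\|^2$. Thus $G(x)$ is onto.
\end{proof}

\section{The wave operator and the loop operator}
In this section we study the end $x=1$, and we write $t=1-x$. We work in $\cH$
itself and not in the blocks, because the estimates treat $N_1$ and $N_2$
differently.

\subsection{Weighted estimates}
Give the two-dimensional representation of $\mathfrak{sl}_2$ the inner product with
$H^*=H$ and $B^*=C$. We add two copies of it as tensor factors $0$ and $0'$, and
again take the subspace of total weight $2m$. The operator $S=t_{00'}$ is
self-adjoint. It equals $-\frac32$ on the invariant unit vector
$\omega\in\C^2\otimes\C^2$, and $\frac12$ on the orthogonal complement. Put
$X_j=t_{0j}$ and $X=X_2+X_3$. Multiplying out $2\times2$ matrices gives
\begin{equation}\label{square}
(X+\hf)^2=-P.
\end{equation}

For $\delta=(\delta_1,\delta_2)$ write $\delta N=\delta_1N_1+\delta_2N_2$ and
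$Y^\delta=e^{\delta N}Ye^{-\delta N}$. Let $\delta_1\ge0$, $0\le\delta_2\le1$ and
$z\in\C$. As quadratic forms on finite combinations of basis vectors,
\begin{equation}\label{forms}
\begin{split}
\pm\re X^\delta&\le N_1+\sinh(\delta_2)N_2+M,\\
\re(zX_j^\delta)&\le M|z|e^{\delta_j}(N_j+1),\qquad j=1,2.
\end{split}
\end{equation}
The second inequality holds because $X_j$ is a band matrix with entries $O(N_j+1)$
that changes only $N_j$, by at most one. For the first, note that
$B_0C_j+C_0B_j$ is skew-symmetric and that $X_3$ commutes with $N_1$ and $N_2$. So
\[
\re X^\delta=\hf H_0(H_2+H_3)+\sinh(\delta_2)\big(C_0B_2+(C_0B_2)^*\big).
\]
The first term is bounded by $N_1+M$, since the total weight is fixed. The operator
in brackets couples the basis vectors in pairs, with coefficients
$\sqrt{(n_2+1)(n_2+2k_2)}\le n_2+k_2+\hf$. This proves \eqref{forms}.

Let $\Pi_R$ be the projection onto $N_1+N_2\le R$. If $F'=\Pi_RY(\theta)\Pi_RF$ in
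the range of $\Pi_R$, and if $\delta'(\theta)N+\re Y^{\delta(\theta)}\le M(\theta)$,
then differentiation of the norm gives
\begin{equation}\label{energy}
\|e^{\delta(\theta)N}F(\theta)\|\le
\exp\Big(\int_0^\theta M\Big)\,\|e^{\delta(0)N}F(0)\|,
\end{equation}
uniformly in $R$.

\begin{lem}\label{speed}
Let $v\in\cD$ be an eigenvector of $N_1$. Then
\[
\big\|\exp(\hf e^{-|y|}N_2)\cos(y\sqrt P)v\big\|\le Me^{M|y|},\qquad y\in\R.
\]
\end{lem}

\begin{proof}
Let $y\ge0$. Take $\delta_1=0$, and let $\delta_2$ solve $\delta_2'=-\sinh\delta_2$
with $\delta_2(0)=1$. Then $\tanh(\delta_2/2)=e^{-y}\tanh\hf$, so
$\delta_2\ge\hf e^{-y}$. Apply \eqref{energy} to $Y=\pm(X+\hf)$ and
$F(0)=\omega\otimes v$. Since $N_1$ is conserved, $M(\theta)$ is constant. A
subsequence of the truncated solutions converges to solutions $F_\pm$ of
$F'=\pm(X+\hf)F$ that obey the same bound. By \eqref{square} their average solves
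$F''=-PF$, $F(0)=\omega\otimes v$, $F'(0)=0$. So it equals
$\omega\otimes\cos(y\sqrt P)v$.
\end{proof}

\subsection{The wave operator}
We use Cook's method, with approximate solutions supplied by lemma \ref{speed}.

\begin{prop}\label{wave}
The limit
\[
W\varphi=\lim_{t\downarrow0}G(1-t)^*\,t^{ihP}\varphi
\]
exists for $\varphi\in\cH^h$ and defines an isometry $W\colon\cH^h\to\cH$.
Moreover, $\cH^h$ has a total set of vectors $\varphi$ with the following property.
There are $n_1\geq0$, $\alpha\in(0,1)$ and vectors $v_t\in\cD$, supported on
$N_1\le n_1$, $N_2\le t^{-\alpha}$, such that $\|v_t-t^{ihP}\varphi\|\to0$.
\end{prop}

\begin{proof}
Put $t=e^{-u}$. We may assume that $\varphi$ lies in an eigenspace of $N_1$, and we
choose all vectors in this eigenspace. Its intersection with $\cD$ consists of the
polynomials in $P$ applied to a cyclic vector. We construct vectors $w_u$ such that,
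for some $\alpha_1\in(0,1)$,
\begin{gather}
\|w_u-e^{-iuhP}\varphi\|+\|(\partial_u+ihP)w_u\|=O(u^{-2}),\label{w1}\\
\|\exp(\hf e^{-\alpha_1u}N_2)w_u\|\le Me^{Mu}.\label{w2}
\end{gather}

First let $\varphi=\chi(\sqrt P)v$. Here $v\in\cD$ is orthogonal to the eigenvectors
of $P$, and $\chi$ is smooth and even, with compact support in $(-1/2h,1/2h)$.
These vectors are total in the absolutely continuous part of $\cH^h$. We have
\[
e^{-iuhP}\varphi=\int_\R g_u(y)\cos(y\sqrt P)v\,dy,\qquad
g_u(y)=\frac1{2\pi}\int_\R\chi(\rho)e^{-iuh\rho^2-iy\rho}\,d\rho.
\]
Choose $\alpha_0<\alpha_1<1$ with $2h|\rho|<\alpha_0$ on the support of $\chi$. For
$|y|\ge\alpha_0u$ the phase is not stationary, so $g_u$ and $\partial_ug_u$ decay
faster than any power of $|y|+u$. Let $\zeta$ be smooth, equal to $1$ on
$[-\alpha_0,\alpha_0]$ and supported in $[-\alpha_1,\alpha_1]$. Define $w_u$ by
inserting $\zeta(y/u)$ in the first integral. Then \eqref{w1} holds because
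$\cos(y\sqrt P)$ is a contraction on $v$ and on $Pv$, and \eqref{w2} follows from
lemma \ref{speed}.

Next let $P\varphi=-l^2\varphi$, $l>0$. By interpolation there is $v\in\cD$ such
that $v-\varphi$ lies in the absolutely continuous subspace. Put
\[
w_u=e^{iuhl^2}\,\frac{\cos(\hf u\sqrt P)v}{\cosh(\hf ul)}.
\]
The left hand side of \eqref{w1} is then $O(e^{-ul/2})$, and \eqref{w2} holds with
$\alpha_1=\hf$.

In both cases choose $\alpha\in(\alpha_1,1)$. By \eqref{w2}, the part of
$(N_2+1)w_u$ with $N_2>e^{\alpha u}$ tends to $0$. So we can take for $v_t$ the part
of $w_u$ with $N_2\le e^{\alpha u}$. Since $w_u$ is bounded and $N_1$ is fixed, we
also get $\|Aw_u\|\le M\|(N_2+1)w_u\|\le Me^{\alpha u}$. Now
\[
\frac d{du}\,G(1-t)^*w_u=G(1-t)^*\Big(\partial_u+ihP+\frac{iht}{1-t}A\Big)w_u .
\]
Indeed, this holds in integrated form for $\Pi_Rw_u$, block by block, and
\eqref{w2} allows us to let $R\to\infty$. The right hand side is
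$O(u^{-2})+O(e^{-(1-\alpha)u})$, which is integrable. So the limit exists on a total
set, and hence on $\cH^h$.
\end{proof}

\subsection{The loop operator}
After the reflection $z\mapsto1-z$, the factors $3,2,1$ sit at $0,t,1$. Choose
$r\in(t,1)$. We put the factor $0'$ at $r$ and move the factor $0$ along the circle
$z=re^{i\theta}$, $0<\theta<2\pi$. Since $z/(z-r)=\hf-\frac i2\cot\frac\theta2$, the
KZ equation in $z$ is solved by $\Lambda_\theta F(\theta)$, where
$\Lambda_\theta=(2\sin\frac\theta2)^{-i\hbar S}$ and
\begin{equation}\label{probe}
F'=Y F,\qquad
Y=\hbar\,\Lambda_\theta^{-1}\Big(X+\hf S+\frac t{z-t}X_2+\frac z{z-1}X_1\Big)
\Lambda_\theta .
\end{equation}
For $v\in\cD$ we solve \eqref{probe} with $F(0)=\omega\otimes v$ as a power series
in $\hbar$. The iterated integrals converge, since their singularities are
logarithmic. Define $L(t)v\in\cD[[\hbar]]$ to be $e^{3\pi\hbar/2}\cosh(\pi\hbar)$
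times the component of $F(2\pi)$ along $\omega$. Define $L^0$ in the same way, but
without the last two terms in $Y$.

\begin{prop}\label{loopformal}
As formal series, $L^0=\cos(2\pi\hbar\sqrt P)$ and
\[
L(t)=\hat G_1(1-t)\,\cos(2\pi\hbar\sqrt P)\,\hat G_1(1-t)^{-1}.
\]
\end{prop}

\begin{proof}
Put $w_0=\omega\otimes v$ and $w_1=Xw_0$. The vector $w_1$ has no component along
$\omega$. By \eqref{square}, $X$ and $S$ act on $w_0,w_1$ by the matrices
\[
X=\begin{pmatrix}0&-P-\frac14\\1&-1\end{pmatrix},\qquad
S=\begin{pmatrix}-\frac32&0\\0&\frac12\end{pmatrix}.
\]
To compute $L^0$ we may therefore replace $P$ by a number $\rho^2$. We obtain a
Fuchsian system with residues $-i\hbar X$ at $0$ and $-i\hbar S$ at $r$. The
eigenvalues of $X$ are $-\hf\pm i\rho$, and those of $X+S$ are $-1\pm i\rho$. Let
$D$ be the matrix of $F(0)\mapsto F(2\pi)$. Closing the circle by a half turn to the
left or to the right of $r$ gives $e^{-\pi\hbar S}D$ and $e^{\pi\hbar S}D$. These
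are the monodromies around $0$ and around both poles. Taking traces, we find
\begin{align*}
e^{3\pi\hbar/2}D_{00}+e^{-\pi\hbar/2}D_{11}&=2e^{-\pi\hbar}\cos(2\pi\hbar\rho),\\
e^{-3\pi\hbar/2}D_{00}+e^{\pi\hbar/2}D_{11}&=2e^{-2\pi\hbar}\cos(2\pi\hbar\rho).
\end{align*}
Hence $e^{3\pi\hbar/2}\cosh(\pi\hbar)D_{00}=\cos(2\pi\hbar\rho)$, which is the first
statement.

By flatness, $(\partial_t+i\hbar K_2)\Lambda_\theta F$ again solves the KZ equation
in $z$, where
\[
K_2=\frac{t_{23}}t+\frac{t_{12}}{t-1}+\frac{t_{02}}{t-z}+\frac{t_{0'2}}{t-r}.
\]
At $z=r$ the operator $K_2$ commutes with $S$. So
$\Lambda_\theta^{-1}K_2\Lambda_\theta$ tends coefficientwise to $K_2|_{z=r}$ at both
ends of the circle. Since $\omega$ is invariant, $t_{02}+t_{0'2}$ annihilates
$\omega\otimes v$, and its range has no component along $\omega$. The first two
terms of $K_2$ add up to $-K(x)$ plus a scalar. Comparing the two ends gives
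\[
\frac{dL}{dx}=-i\hbar\,[K(x),L].
\]
The same argument applies to $r\partial_r$ at fixed $\theta$. At $z=r$ its KZ
operator is $S$ plus a combination of the $t_{0j}+t_{0'j}$, so it contributes the
same scalar at both ends. Hence $L$ does not depend on $r$.

It follows that $\hat G_1^{-1}L\hat G_1$ is constant. Taking $r=\sqrt t$ shows that
each coefficient of $L(t)v-L^0v$ is $O(\sqrt t)$. Letting $t\to0$, we see that the
constant is $L^0$.
\end{proof}

The point of the definition by a loop is that the series converges.

\begin{prop}\label{loop}
Let $0<\alpha<1$, and let $t>0$ be sufficiently small. For $v\in\cD$ the series
$L(t)v$ converges near $\hbar=0$, and it extends to a holomorphic $\cH$-valued
function near $[-2h,2h]$. If $v$ is supported on $N_1\le n_1$, $N_2\le t^{-\alpha}$,
then at $\hbar=h$
\begin{equation}\label{close}
\|L(t)v-\cos(2\pi h\sqrt P)v\|\le M\,t^{(1-\alpha)/2}\,\|v\|,
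\end{equation}
where $M$ depends on $n_1$ but not on $t$ or $v$.
\end{prop}

\begin{proof}
Take $r=t^{(1-\alpha)/2}$. For small $t$ we have $|z/(z-1)|\le2r$ and
$|t/(z-t)|\le2rt^\alpha$ on the circle. Put $h_1=2h+1$ and
\[
\delta_1(\theta)=1+2h_1(2\pi-\theta),\qquad
\delta_2(\theta)=t^\alpha e^{-2h_1\theta}.
\]
Let $F_R$ solve \eqref{probe} with $Y$ replaced by $\Pi_RY\Pi_R$.

Let $\hbar\in[-h_1,h_1]$. Then $\Lambda_\theta$ is unitary, and it commutes with
$N_1$ and $N_2$. Since $\sinh\delta_2\le\frac65\delta_2$, \eqref{forms} gives
\begin{equation}\label{slack}
\begin{split}
\delta'N+\re Y^\delta
&\le(-h_1+Mr)N_1+(-\tfrac45h_1+Mr)\,\delta_2N_2+M\\
&\le-\hf h_1(N_1+\delta_2N_2)+M
\end{split}
\end{equation}
for small $t$, with $M$ independent of $t$. By \eqref{energy},
\begin{equation}\label{FR}
\|e^{\delta(\theta)N}F_R(\theta)\|\le M\|e^{\delta(0)N}v\|.
\end{equation}

Now fix $t$, and let $\im\hbar$ be small. The difference between $Y$ at $\hbar$ and
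$Y$ at $\re\hbar$ is a band matrix with entries bounded by
$\kappa(\theta)(N_1+N_2+1)$. Here $\int_0^{2\pi}\kappa\to0$ as $\im\hbar\to0$,
uniformly in $\re\hbar$. Add a large fixed multiple of $\int_\theta^{2\pi}\kappa$ to
$\delta_1$ and $\delta_2$. The change in $\delta'N$ absorbs the new terms, up to an
integrable scalar. The change in $\delta$ itself is uniformly small, so it is
absorbed by the negative terms in \eqref{slack}. Thus the holomorphic functions
$F_R(2\pi)$ are bounded, uniformly in $R$, on a rectangle around $[-2h,2h]$. Each of
their Taylor coefficients equals that of the formal solution once $R$ is large. By
Vitali's theorem they converge on the rectangle. This proves the first statement.

The same argument applies to the truncated solutions $F_R^0$ that define $L^0v$. The
resulting function is $\cos(2\pi\hbar\sqrt P)v$ in the sense of the spectral theorem.
Indeed, the latter has the same Taylor series, and it is holomorphic in a strip
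around $\R$ because $P\ge-M_0$ and $\|P^kv\|\le M^{k+1}(2k)!$.

Finally let $\hbar=h$. The difference $F_R-F_R^0$ solves the truncated equation for
$L^0$, with zero initial value and with a source term. In the norm with weight
$e^{(\delta_1-1)N_1}$ the source is at most
\[
Mr\,\|e^{\delta_1N_1}F_R\|+Mrt^\alpha\,\|(N_2+1)e^{\delta_1N_1}F_R\|
\le Mr\,\|e^{\delta N}F_R\|.
\]
By \eqref{FR} and the condition on the support of $v$, this is at most $Mr\|v\|$.
Estimate \eqref{energy} holds for the equation for $L^0$ with the weight
$(\delta_1-1,0)$. So Duhamel's formula gives \eqref{close}.
\end{proof}

\section{The Drinfeld-Kohno theorem}
In this section we transfer proposition \ref{formal} from formal series to the value
$\hbar=h$. This yields a three-term recurrence for the kernel of $W$, and the
recurrence forces $W$ to be onto.

\begin{thm}\label{main}
Let $h,k_1,k_2>0$, and let $\sigma$ be a negative discrete, principal or
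complementary series representation that satisfies \eqref{generic}. On every weight
space $\cH$ of $\pi^+_{k_1}\otimes\pi^+_{k_2}\otimes\sigma$ the associator
\[
\Phi=\slim_{x\uparrow1}\ \slim_{y\downarrow0}\ (1-x)^{-ihP}\,U(x,y)\,y^{-ihA}
\]
exists. It is an isometry, and its range is the spectral subspace $P\le1/4h^2$.

For almost all $\tau$, $\Phi$ preserves the blocks of $\cH_\tau$. Identify a block
with $L^2(\mu_0)$, so that $e_n$ is the Wilson polynomial $p_n(\rho^2;0)$. Then
\begin{equation}\label{kernel}
(\Phi e_n)(\rho^2)=
\begin{cases}
c_n\,g(\rho^2)\,p_n\big(f_h(\rho^2);h\big),&\rho^2\le1/4h^2,\\
0,&\rho^2>1/4h^2,
\end{cases}
\end{equation}
where $p_n(\,\cdot\,;h)$ is the Askey-Wilson polynomial, $|c_n|=1$, and $f_h$ maps
the measure $|g|^2\mu_0$ on $(-\infty,1/4h^2]$ to the Askey-Wilson measure $\mu_h$.
\end{thm}

\begin{proof}
The operators $G(1-t)^*t^{ihP}$ are decomposable and preserve the blocks, so the
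same holds for $W$. Put
\[
Q(t)=\frac{1-L(t)}{2\pi^2\hbar^2}.
\]
By proposition \ref{loopformal} the Taylor series of $Q(t)$ is
$\hat G_1f_\hbar(P)\hat G_1^{-1}=\hat G_0\hat T\hat G_0^{-1}$. It is formally
self-adjoint.

\emph{Step 1.} Fix a sequence $t_i\downarrow0$ to which proposition \ref{loop}
applies with $\alpha=\hf$, and put $x_i=1-t_i$. Let $v$ run over the basis of $\cD$.
By Cauchy's formula and Fubini's theorem, for almost all $\tau$ the components in
$\cH_\tau$ of the countably many functions $Q(t_i)v$ are holomorphic near
$[-2h,2h]$. Their Taylor coefficients and their values at $h$ are the components of
those of $Q(t_i)v$.

Fix such a $\tau$ and a block, and take inner products in this block. By proposition
\ref{zero} the functions
\[
\mathfrak p_n(i,v)=\inprod{\psi_n(x_i;\hbar)}{v},\qquad
\mathfrak q_n(i,v)=\inprod{\psi_n(x_i;\hbar)}{Q(t_i;\bar\hbar)v}
\]
belong to $\cA$. Their Taylor series satisfy
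\begin{equation}\label{linear}
\hat{\mathfrak q}_n(i,v)=\sum_{|j-n|\le1}\hat T_{j,n}\,\hat{\mathfrak p}_j(i,v).
\end{equation}
Let $\cA_h$ be the ring of quotients of elements of $\cA$ whose denominator does not
vanish at $h$. By lemma \ref{watson} it is a subring of $\C((\hbar))$, and evaluation
at $h$ is a homomorphism $\cA_h\to\C$.

The vectors $\psi_j(x_1;h)$ are orthonormal, and for almost all $\tau$ the
components of the $v$ are total in $\cH_\tau$. So the matrix $\mathfrak p_j(1,v)$,
with $|j-n|\le1$, has a maximal minor that is non-zero at $h$. Cramer's rule applied
to \eqref{linear} shows that $\hat T_{j,n}\in\cA_h$. Let $T_{j,n}$ be its value at
$h$. We can now evaluate \eqref{linear} and the identities of proposition
\ref{formal} at $h$. We find that $T$ is tridiagonal with
\begin{equation}\label{T}
T_{n,n}=\beta_n(h),\qquad T_{n+1,n}T_{n,n+1}=\gamma_n(h),
\end{equation}
and that at $\hbar=h$
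\begin{equation}\label{exact}
\inprod{G(x_i)e_n}{Q(t_i)v}=\inprod{G(x_i)Te_n}{v},\qquad v\in\cD .
\end{equation}

\emph{Step 2.} Let $\varphi$ and $v_t$ be as in proposition \ref{wave}. The operator
$f_h(P)$ is bounded, so by \eqref{close}
\[
G(1-t)^*v_t\to W\varphi,\qquad G(1-t)^*Q(t)v_t\to Wf_h(P)\varphi
\]
in $\cH$. Along a subsequence of the $t_i$ these limits hold in $\cH_\tau$ for almost
all $\tau$. From \eqref{exact} we get
$\inprod{e_n}{Wf_h(P)\varphi}=\inprod{Te_n}{W\varphi}$. Letting $\varphi$ run over a
countable total set gives, for almost all $\tau$ and on every block,
\begin{equation}\label{rec}
f_h(P)W^*e_n=W^*Te_n .
\end{equation}

\emph{Step 3.} A finite block occurs only when $\tau^2$ is an eigenvalue of $Z$. The
eigenvalues of $P$ on it are then eigenvalues of $P$ on $\cH$, so they are negative.
Hence $W$ is unitary on the block, and $T=Wf_h(P)W^*$ is self-adjoint. By \eqref{T},
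a diagonal unitary matrix conjugates $T$ to $J(h)$. This gives \eqref{kernel} for
$W^*e_n$.

Now take an infinite block. We do not yet know that $T$ is symmetric. By
\eqref{equiv} we can identify the part $P\le1/4h^2$ of the block with $L^2(\mu_h)$,
so that $f_h(P)$ is multiplication by the variable. Write $p_n=p_n(\,\cdot\,;h)$.
Since $\gamma_n(h)>0$, \eqref{T} and \eqref{rec} give
\[
W^*e_n=c_n\,g_0\,p_n,\qquad g_0=W^*e_0,
\]
with constants $c_n\ne0$ and $c_0=1$. Since $W$ is an isometry,
\begin{equation}\label{parseval}
\sum_n|c_n|^2\,\Big|\int\varphi\,\bar g_0\,p_n\,d\mu_h\Big|^2=\|\varphi\|^2,
\qquad\varphi\in L^2(\mu_h).
\end{equation}
In particular $g_0\ne0$ almost everywhere.

Choose a compact set $\Sigma\subset(0,(\pi h)^{-2})$ of positive measure on which
$|g_0|\ge\epsilon>0$. Taking $\varphi=1_\Sigma\,p_n/\bar g_0$ in \eqref{parseval}
gives
\[
|c_n|^2\int_\Sigma p_n^2\,d\mu_h\le\epsilon^{-2}.
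\]
In the variable $\theta=2\pi h\rho$ we have
$p_n^2\,d\mu_h=\big(\frac2\pi\cos^2(n\theta+\vartheta(\theta))+o(1)\big)d\theta$
locally uniformly on $(0,\pi)$, with $\vartheta$ continuous \cite[\S7.5]{GR}. So the
integral has a positive limit, and the $c_n$ are bounded.

Let $D$ be the bounded operator with $Dp_n=|c_n|^2p_n$. By \eqref{parseval},
\[
\inprod{D\psi}\psi=\int|\psi|^2\,|g_0|^{-2}\,d\mu_h
\]
whenever $\psi\in L^2(\mu_h)$ is supported where $|g_0|$ is bounded below. Such
$\psi$ form a dense subspace, so $D$ is multiplication by $|g_0|^{-2}$. Since
$Dp_0=p_0=1$, we get $|g_0|=1$, and then $|c_n|=1$ for all $n$. Thus the $W^*e_n$
form an orthonormal basis, and they have the form \eqref{kernel}.

We conclude that $W\colon\cH^h\to\cH$ is unitary. For $\varphi\in\cH^h$ we have
\[
\|t^{-ihP}G(1-t)W\varphi-\varphi\|=\|W\varphi-G(1-t)^*t^{ihP}\varphi\|\to0 .
\]
So $\Phi$ exists and equals $W^*$.
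\end{proof}

For unitary representations $\pi$ and $\pi'$, let $\pi\otimes_h\pi'$ be the
subrepresentation of $\pi\otimes\pi'$ on which $\Om\le\frac14+1/4h^2$. Note that
$\pi^+_{k_1}\otimes_h\pi^+_{k_2}=\pi^+_{k_1}\otimes\pi^+_{k_2}$.

\begin{cor}\label{assoc}
The associator restricts to a unitary equivalence of representations of $\su(1,1)$,
\[
(\pi^+_{k_1}\otimes_h\pi^+_{k_2})\otimes_h\sigma\ \longrightarrow\
\pi^+_{k_1}\otimes_h(\pi^+_{k_2}\otimes_h\sigma).
\]
\end{cor}

\begin{proof}
For the total raising operator we have $B^*B=Z+(m+\hf)^2$ on the weight space $\cH$.
So on each $\cH_\tau$ it is a multiple of an isometry into the next weight space. It
intertwines $A$ and $P$, and hence also $U$ and $\Phi$. The same holds for $C$. Thus
$\Phi$ is a unitary intertwiner from the full tensor product onto
$\pi^+_{k_1}\otimes(\pi^+_{k_2}\otimes_h\sigma)$. Now restrict to $Z\le1/4h^2$.
\end{proof}

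\begin{rem}
(i) By \cite[Thm.~2.2]{GK}, $\pi^+_k\otimes_h\pi^-_{k'}$ is the direct integral of
the principal series over $0\le\rho\le1/2h$, together with all discrete terms of
$\pi^+_k\otimes\pi^-_{k'}$. Label for label, this is the decomposition for
$U_q(\su(1,1))$ found in \cite{KM}, \cite{G1}.

(ii) If $\varphi\perp\cH^h$, then $G(1-t)^*t^{ihP}\varphi\to0$ weakly. So no solution
of the KZ equation in $\cH$ has asymptotics with $\rho>1/2h$. There is a simple
heuristic picture of this. In the coordinate $\log N_2$ and the time $u=-\log t$, a
wave with label $\rho$ travels at speed $2h\rho$. The term $tA$ acts as a wall that
recedes at speed $1$. A faster wave reaches the wall and is reflected with a lower
speed.

(iii) The order of the factors matters. For $x>1$ the representation $\sigma$ lies
between the two positive discrete series. On an infinite block the ratio of the
diagonal to the off-diagonal entries of $K(x)$ then tends to $2|2-x|/x<2$ in
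absolute value. By the Birkhoff-Adams theorem \cite[\S8.6]{El}, all solutions of the
recurrence are $O(1/n)$. So $K(x)$ has deficiency indices $(1,1)$, and the KZ equation
needs a boundary condition. This resembles Woronowicz's obstruction \cite{Wo} to
tensor products for quantum $SU(1,1)$.

(iv) We have not computed the phases of $c_n$ and $g$. They do not affect the
transition probabilities, or the unitary equivalence between $\Phi^*f_h(P)\Phi$ and
$J(h)$ by a diagonal matrix. Nor have we proved the pentagon identity for the maps of
corollary \ref{assoc}, which requires the KZ equation with four points.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AGGTV} L.F. Alday, D. Gaiotto, S. Gukov, Y. Tachikawa, H. Verlinde,
\emph{Loop and surface operators in $\mathcal N=2$ gauge theory and Liouville modular
geometry}, JHEP \textbf{01} (2010), 113.

\bibitem{AW} R. Askey, J. Wilson, \emph{Some basic hypergeometric orthogonal
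polynomials that generalize Jacobi polynomials}, Mem. Amer. Math. Soc. \textbf{54}
(1985), no.~319.

\bibitem{Dr} V.G. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. \textbf{1}
(1990), 1419--1457.

\bibitem{DGOT} N. Drukker, J. Gomis, T. Okuda, J. Teschner, \emph{Gauge theory loop
operators and Liouville theory}, JHEP \textbf{02} (2010), 057.

\bibitem{El} S. Elaydi, \emph{An Introduction to Difference Equations}, 3rd ed.,
Springer, 2005.

\bibitem{GR} G. Gasper, M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed.,
Cambridge Univ. Press, 2004.

\bibitem{GS} J.-L. Gervais, J. Schnittger, \emph{The braiding of chiral vertex
operators with continuous spins in 2D gravity}, arXiv:hep-th/9305043.

\bibitem{GZ1} Ya.I. Granovskii, A.S. Zhedanov, \emph{Nature of the symmetry group of
the $6j$-symbol}, Sov. Phys. JETP \textbf{67} (1988), 1982--1985.

\bibitem{GZ2} Ya.I. Granovskii, A.S. Zhedanov, \emph{Hidden symmetry of the Racah and
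Clebsch-Gordan problems for the quantum algebra $sl_q(2)$}, J. Group Theory Phys.
\textbf{1} (1993), 161--171.

\bibitem{G1} W. Groenevelt, \emph{Bilinear summation formulas from quantum algebra
representations}, arXiv:math/0201272.

\bibitem{G2} W. Groenevelt, \emph{Wilson function transforms related to Racah
coefficients}, arXiv:math/0501511.

\bibitem{GK} W. Groenevelt, E. Koelink, \emph{Meixner functions and polynomials
related to Lie algebra representations}, J. Phys. A \textbf{35} (2002), 65--85.

\bibitem{KM} E.G. Kalnins, W. Miller, \emph{A note on tensor products of $q$-algebra
representations and orthogonal polynomials}, J. Comput. Appl. Math. \textbf{68}
(1996), 197--207.

\bibitem{Ka} C. Kassel, \emph{Quantum Groups}, Springer, 1995.

\bibitem{KR} A.N. Kirillov, N.Yu. Reshetikhin, \emph{Representations of the algebra
$U_q(sl(2))$, $q$-orthogonal polynomials and invariants of links}, in: Infinite
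Dimensional Lie Algebras and Groups, World Scientific, 1989, 285--339.

\bibitem{KLS} R. Koekoek, P.A. Lesky, R.F. Swarttouw, \emph{Hypergeometric Orthogonal
Polynomials and Their $q$-Analogues}, Springer, 2010.

\bibitem{Ko} T. Kohno, \emph{Monodromy representations of braid groups and Yang-Baxter
equations}, Ann. Inst. Fourier \textbf{37} (1987), 139--160.

\bibitem{LR} J. Lenells, J. Roussillon, \emph{The family of confluent Virasoro fusion
kernels and a non-polynomial $q$-Askey scheme}, arXiv:2011.07877.

\bibitem{NT} S. Neshveyev, L. Tuset, \emph{Notes on the Kazhdan-Lusztig theorem on
equivalence of the Drinfeld category and the category of $U_q\mathfrak g$-modules},
arXiv:0711.4302.

\bibitem{Pa} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial
Differential Equations}, Springer, 1983.

\bibitem{Te} J. Teschner, \emph{On the conformal bootstrap for $SL(2,\R)$-WZNW models},
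arXiv:hep-th/9705214.

\bibitem{Ve} E. Verlinde, \emph{Fusion rules and modular transformations in 2D conformal
field theory}, Nuclear Phys. B \textbf{300} (1988), 360--376.

\bibitem{W1} J.A. Wilson, \emph{Some hypergeometric orthogonal polynomials}, SIAM J.
Math. Anal. \textbf{11} (1980), 690--701.

\bibitem{W2} J.A. Wilson, \emph{Asymptotics for the ${}_4F_3$ polynomials}, J. Approx.
Theory \textbf{66} (1991), 58--71.

\bibitem{Wo} S.L. Woronowicz, \emph{Unbounded elements affiliated with $C^*$-algebras
and non-compact quantum groups}, Comm. Math. Phys. \textbf{136} (1991), 399--432.

\end{thebibliography}

\end{document}
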